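\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, textwidth=14.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\Oe}{\Omega_{\epsilon}}
\newcommand{\oem}{\Omega_{\epsilon}^M}
\newcommand{\oepm}{\Omega_{\epsilon}^{\pm}}
\newcommand{\oef}{\Omega_{\epsilon}^f}
\newcommand{\oems}{\Omega_{\epsilon}^{M,s}}
\newcommand{\oemf}{\Omega_{\epsilon}^{M,f}}
\newcommand{\geps}{\Gamma_{\epsilon}}
\newcommand{\veps}{v_{\epsilon}}
\newcommand{\ueps}{u_{\epsilon}}
\newcommand{\weps}{w_{\epsilon}}
\newcommand{\peps}{p_{\epsilon}}
\newcommand{\feps}{f_{\epsilon}}
\newcommand{\Te}{\mathcal{T}_{\epsilon}}
\newcommand{\spaceH}{\mathcal{H}}
\newcommand{\He}{\mathcal{H}_{\epsilon}}
\newcommand{\Hdiv}{\mathcal{H}_{\epsilon}^{\mathrm{div}}}
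\newcommand{\E}{\mathcal{E}}
\newcommand{\rats}{\overset{t.s.}{\longrightarrow}}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short derivation of the Stokes-plate equations\\ for a thin porous elastic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider instationary Stokes flow in two bulk domains and in the pores of an elastic layer between them, whose thickness and period are of order $\eps$. Gahn, J\"ager and Neuss-Radu showed that the limit $\eps\to0$ leads to the Stokes equations coupled to a homogenized Kirchhoff-Love plate. We give a short and self-contained proof of their theorem, with the same hypotheses and the same convergences, and we correct the normalization of the coefficients in the limit model.

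The proof rests on one identity between the rigid displacements which approximate the solution in neighboring cells. It gives the uniform bounds, the Kirchhoff-Love form of the limit, the clamped boundary conditions and the periodic corrector. No extension operator, interpolation, Helmholtz decomposition or two-scale convergence on surfaces is needed. The only estimates we import are the classical ones of Korn and Bogovskii on fixed domains.
\end{abstract}

\section{Introduction}

Thin elastic membranes with fluid-filled pores occur as filters and as the cell layers which separate compartments of an organism. Resolving their pores in a computation is expensive, and one would like to replace such a membrane by an interface with effective transmission conditions. For a layer with thickness and period of order $\eps$ this was achieved by Gahn, J\"ager and Neuss-Radu \cite[Theorem 2]{GJN}. In the limit, the bulk fluids adhere to a plate which moves in the vertical direction and is driven by the jump of the normal stress.

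The difficulty is that the energy controls only the symmetric gradient of the displacement, and only on a domain which is both thin and perforated. In \cite{GJN} it is overcome by the three main theorems of the companion paper \cite{Tools}. The first constructs an extension operator which preserves the bound for the symmetric gradient. The second is a Korn inequality for the perforated layer; since the extension does not preserve the lateral boundary condition, it requires an additional contradiction argument. The third is a two-scale compactness theorem, based on a periodic Helmholtz decomposition for symmetric matrix fields. Further, \cite{GJN} uses two-scale convergence on the oscillating fluid-solid interface, a cellwise construction for the pressure in the pores, and a coercivity theorem from \cite{GKOS}.

In this paper we prove the theorem without these tools. The main simplification concerns the solid. We unfold the displacement on a fixed block of cells and split off a rigid displacement by the classical Korn inequality. For an unfolded function, a shift by $\eps e_\alpha$ in the slow variable is the same as a shift by $e_\alpha$ in the fast variable. Inserting the splitting into this relation gives the identity \eqref{Key}, from which all required information can be read off. Three further observations shorten the remaining steps.
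\begin{itemize}
\item The velocities of fluid and solid form a single $H^1$-field. Its unfolded limit is rigid on the whole cell, and is therefore determined by its values in the solid.
\item A rough bound for the pressure $\peps^M$ in the pores, obtained by solving the divergence equation in a box, is sufficient. The limit equation itself shows that $\eps\peps^M$ has the two-scale limit zero.
\item The initial state can be continued as a stationary solution to negative times. One energy inequality for difference quotients then replaces the differentiation of the equation in time.
\end{itemize}

Let us indicate the origin of the ideas we use. The comparison of rigid motions on neighboring cells is a standard device in plate theory, see \cite{FJM} and, for the linear case, \cite[Lemma 2.1]{AMM}. It is combined with two-scale convergence in \cite{HNV}. The closest earlier work is that of Griso, Khilkova, Orlik and Sivak \cite{GKOS}, who treat perforated plates without extension operators, by interpolation, a decomposition of plate displacements, and unfolding. We work directly with the piecewise constant coefficients of the rigid displacements, so that the interpolation and the plate decomposition drop out. The shift relation is the usual way to prove periodicity in the unfolding method \cite{CDG}, and unfolding in thin layers goes back to \cite{NJ}. A common velocity field is customary in linear fluid-structure interaction, see for example \cite{DGHL}. The cell problems, the form of the test functions and the energy argument for uniqueness are those of \cite{GJN}. That the coupling to the bulk forces a limit pressure in the layer to vanish was observed, for other scalings of this pressure or of the model, in \cite[Section 7]{GJN} and \cite{GN}.

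Simultaneous homogenization and dimension reduction for plates started with \cite{Caillerie}. Among the recent contributions we mention Biot-type plate models \cite{BHVZ,Gahn}, a permeable elastic membrane \cite{GN}, and elastic waves crossing a voided layer \cite{GLP}. For the plate limit, \cite{GN} relies on \cite{Tools}, and \cite{BHVZ} on Griso's decomposition.

The microscopic model is described in Section \ref{SecMicro}, and the theorem is stated in Section \ref{SecMain}. Section \ref{SecApriori} contains the \textit{a priori} estimates, Section \ref{SecCompact} the compactness results, and Section \ref{SecLimit} the passage to the limit. We conclude in Section \ref{SecConclusion}. The classical results we quote are stated in Appendix \ref{AppAux}, and two-scale convergence is recalled in Appendix \ref{AppTS}. References to statements and formulas in \cite{GJN} are to the arXiv version of December 2021.

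\section{Microscopic model}\label{SecMicro}

We recall the setting of \cite{GJN} and write it in terms of one velocity field.

\subsection{The microscopic geometry}

Let $\Sigma=(a_1,b_1)\times(a_2,b_2)$ have integer corners and let $H,T>0$. The parameter $\eps\in(0,1]$ runs through a null sequence for which the corners lie in $\eps\Z^2$, for example $\eps^{-1}\in\N$. The box $\Oe:=\Sigma\times(-H-\eps,H+\eps)$ is divided into
\[
\Oe^+:=\Sigma\times(\eps,H+\eps),\qquad \oem:=\Sigma\times(-\eps,\eps),\qquad \Oe^-:=\Sigma\times(-H-\eps,-\eps).
\]
The macroscopic domains are $\Omega:=\Sigma\times(-H,H)$ and $\Omega^\pm:=\Omega\cap\{\pm x_3>0\}$. For each of these boxes $\partial_D$ denotes the lateral boundary. The top and bottom of $\Oe$ and $\Omega$ are denoted by $\partial_N\Oe$ and $\partial_N\Omega$.

Let $Y:=(0,1)^2$, $Z:=Y\times(-1,1)$ and $S^\pm:=Y\times\{\pm1\}$. The solid and fluid parts $Z^s,Z^f$ of the cell are disjoint, nonempty, connected Lipschitz domains with $\overline{Z^s}\cup\overline{Z^f}=\overline Z$. They match on opposite lateral faces, and $\overline{Z^s}\cap S^\pm=\emptyset$. We put
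\begin{gather*}
Z^s_\infty:=\mathrm{int}\bigcup_{k\in\Z^2\times\{0\}}(\overline{Z^s}+k),\qquad \oems:=\oem\cap\eps Z^s_\infty,\\
\oemf:=\oem\setminus\overline{\oems},\qquad \oef:=\Oe\setminus\overline{\oems},\qquad \geps:=\Oe\cap\partial\oems .
\end{gather*}
As in \cite{GJN}, the sets $\oems$, $\oemf$ and $\oef$ are connected Lipschitz domains.

We fix one value $\eps_0\le\frac12$ of the parameter, put $N_\alpha:=(b_\alpha-a_\alpha)/\eps_0\ge2$, and define the reference block
\[
G:=Z^s_\infty\cap\big((0,N_1)\times(0,N_2)\times\R\big),\qquad G_\alpha:=G\cap(G-e_\alpha)\supset Z^s\quad(\alpha=1,2).
\]
It is a translate of $\eps_0^{-1}\Omega_{\eps_0}^{M,s}$, hence a connected Lipschitz domain independent of $\eps$.

\medskip
\noindent\textbf{Notations:} Greek indices take the values $1,2$, and superscripts $1,2,3$ denote components. We write $\x=(x_1,x_2)$, $\Sigma_T:=(0,T)\times\Sigma$ and $D(u):=\frac12(\nabla u+\nabla u^T)$. Vectors in $\R^2$ and $2\times2$ matrices are filled up with zeros when they are used in three dimensions. The superscripts $\pm$ and $M$ indicate restriction to the bulk domains and to $\oemf$. Constants $C$ are independent of $\eps$. A \textit{rigid displacement} is a map $y\mapsto m+Ry$ with $m\in\R^3$ and $R$ skew-symmetric.

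By $H^1_\#(Z^s)$ we denote the space of $Y$-periodic $H^1$-functions on $Z^s_\infty$. Since the integer translates of $G$ form an open cover of $Z^s_\infty$, we can identify it with
\[
\{\chi\in H^1(G)\,:\,\chi(\cdot+e_\alpha)=\chi\mbox{ in }G_\alpha\mbox{ for }\alpha=1,2\}.
\]
The set $Z^s_\infty$ is Lipschitz, so the smooth $Y$-periodic functions on $\R^3$ are dense in this space.

\subsection{The microscopic problem}

The unknowns are the fluid velocity $\veps$ and pressure $\peps$ in $\oef$, and the displacement $\ueps$ in $\oems$. With $A_\eps(x):=A(x/\eps)$ we define
\[
\rho_\eps:=\begin{cases}1&\mbox{in }\oepm,\\ \eps^{-1}&\mbox{in }\oem,\end{cases}\quad
\weps:=\begin{cases}\veps&\mbox{in }\oef,\\ \partial_t\ueps&\mbox{in }\oems,\end{cases}\quad
\sigma_\eps:=\begin{cases}\rho_\eps(D(\veps)-\peps I)&\mbox{in }\oef,\\ \eps^{-3}A_\eps D(\ueps)&\mbox{in }\oems.\end{cases}
\]
Pressures, forces and the initial velocity $\veps^0$ are given in $\oef$ and extended by zero to the solid. The microscopic problem is
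\begin{equation}\label{Micro}
\begin{aligned}
\rho_\eps\partial_t\weps-\nabla\cdot\sigma_\eps&=\rho_\eps\feps&&\mbox{in }(0,T)\times\Oe,\\
\nabla\cdot\weps&=0&&\mbox{in }(0,T)\times\oef,\\
\weps&=0&&\mbox{on }(0,T)\times\partial_D\Oe,\\
\sigma_\eps\nu&=0&&\mbox{on }(0,T)\times\partial_N\Oe,
\end{aligned}
\end{equation}
with $\weps(0)=\veps^0$ and $\ueps(0)=0$. The velocity $\weps$ and the normal stress $\sigma_\eps\nu$ are continuous across $\geps$ and across $\Sigma\times\{\pm\eps\}$.

For the weak formulation let $(\cdot,\cdot)_\eps$ and $\|\cdot\|_\eps$ be the inner product and the norm of $L^2(\Oe,\rho_\eps dx)$, and put
\begin{gather*}
\He:=\{\phi\in H^1(\Oe)^3:\phi=0\mbox{ on }\partial_D\Oe\},\qquad \Hdiv:=\{\phi\in\He:\nabla\cdot\phi=0\mbox{ in }\oef\},\\
a^f_\eps(v,\phi):=\int_{\oef}\rho_\eps D(v):D(\phi)\,dx,\qquad a^s_\eps(u,\phi):=\frac1{\eps^3}\int_{\oems}A_\eps D(u):D(\phi)\,dx.
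\end{gather*}
We call $(\veps,\peps,\ueps)$ a weak solution if
\[
\weps\in L^2((0,T),\Hdiv)\cap H^1((0,T),L^2(\Oe))^3,\qquad \peps\in L^2((0,T)\times\oef),
\]
$\weps(0)=\veps^0$, $\ueps(t)=\int_0^t\weps\,ds$ in $\oems$, and almost everywhere in $(0,T)$
\begin{equation}\label{VarMicro}
(\partial_t\weps,\phi)_\eps+a^f_\eps(\weps,\phi)+a^s_\eps(\ueps,\phi)-(\peps,\nabla\cdot\phi)_\eps=(\feps,\phi)_\eps\qquad\mbox{for all }\phi\in\He .
\end{equation}
This is the notion of solution in \cite{GJN}, because the condition $\veps=\partial_t\ueps$ on $\geps$ says precisely that the two fields form one $H^1$-function.

\medskip
\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The tensor $A\in L^\infty(Z^s)^{3\times3\times3\times3}$ is extended $Y$-periodically. The form $(B,B')\mapsto A(y)B:B'$ is symmetric and uniformly coercive on symmetric matrices.
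\item\label{A2} We have $\feps^\pm=f^\pm(\cdot_t,\cdot_x\mp\eps e_3)$ with $f^\pm\in H^1((0,T),L^2(\Omega^\pm))^3$.
\item\label{A3} We have $\|\feps^M\|_{H^1((0,T),L^2(\oemf))}\le C\sqrt\eps$, and $\chi_{\oemf}\feps^M\rats\chi_{Z^f}f_0^M$ for some $f_0^M\in L^2(\Sigma_T\times Z)^3$.
\item\label{A4} We have $\veps^0\in\Hdiv$, and there are $\peps^0\in L^2(\oef)$ and $F^0_\eps\in L^2(\oef)^3$ with $\|F^0_\eps\|_\eps\le C$ and
\begin{equation}\label{Compat}
a^f_\eps(\veps^0,\phi)-(\peps^0,\nabla\cdot\phi)_\eps=(F^0_\eps,\phi)_\eps\qquad\mbox{for all }\phi\in\He .
\end{equation}
Moreover, $\veps^0(\cdot\pm\eps e_3)\weak v^{0,\pm}$ weakly in $H^1(\Omega^\pm)^3$.
\end{enumerate}

\begin{remark}
Equation \eqref{Compat} is the weak form of the stationary problem displayed in \cite[(A4)]{GJN}. The requirement $\veps^0\in\Hdiv$ includes $\veps^0=0$ on $\geps$, which appears there in the accompanying text. This condition is also necessary for a weak solution to exist: $\weps\in H^1((0,T)\times\Oe)^3$ implies $\weps(0)\in H^{1/2}(\Oe)^3$, which excludes a jump across $\geps$.
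\end{remark}

\section{Statement of the main results}\label{SecMain}

\subsection{The macroscopic model}

The effective tensors $a^\ast,b^\ast,c^\ast$ are linear maps on the symmetric $2\times2$ matrices, defined in \eqref{Tensors} through the cell problem \eqref{Cell}. Put $\sigma_0^\pm:=D(v_0^\pm)-p_0^\pm I$ and $\bar f:=\int_{Z^f}f_0^M\cdot e_3\,dy$. The macroscopic model for the bulk velocities $v_0^\pm$, the pressures $p_0^\pm$, the in-plane displacement $\tilde u_1$ and the deflection $u_0^3$ is
\begin{equation}\label{Macro}
\begin{aligned}
\partial_tv_0^\pm-\nabla\cdot\sigma_0^\pm=f^\pm,\qquad\nabla\cdot v_0^\pm&=0&&\mbox{in }(0,T)\times\Omega^\pm,\\
v_0^\pm&=0&&\mbox{on }(0,T)\times\partial_D\Omega^\pm,\\
\sigma_0^\pm\nu&=0&&\mbox{on }(0,T)\times\partial_N\Omega,\\
v_0^\pm&=\partial_tu_0^3\,e_3&&\mbox{on }\Sigma_T,\\
-\nabla_{\x}\cdot\big(a^\ast D_{\x}(\tilde u_1)+b^\ast\nabla_{\x}^2u_0^3\big)&=0&&\mbox{in }\Sigma_T,\\
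2\partial_{tt}u_0^3+\nabla_{\x}^2:\big(b^{\ast T}D_{\x}(\tilde u_1)+c^\ast\nabla_{\x}^2u_0^3\big)&=\bar f+(\sigma_0^+-\sigma_0^-)_{33}&&\mbox{in }\Sigma_T,\\
\tilde u_1=0,\qquad u_0^3=\nabla_{\x}u_0^3\cdot\nu&=0&&\mbox{on }(0,T)\times\partial\Sigma,
\end{aligned}
\end{equation}
with the initial conditions
\begin{equation}\label{Initial}
v_0^\pm(0)=v^{0,\pm},\qquad u_0^3(0)=\partial_tu_0^3(0)=0 .
\end{equation}
We write $v_0,p_0,f$ for the functions on $\Omega$ with restrictions $v_0^\pm,p_0^\pm,f^\pm$, and define
\begin{align*}
\spaceH:=\big\{V\in H^1(\Omega)^3:\ &V=0\mbox{ on }\partial_D\Omega,\ V|_\Sigma=\zeta e_3\mbox{ for some }\zeta\in H_0^2(\Sigma)\big\},\\
\mathcal A(U,\zeta;U',\zeta'):=\int_\Sigma\ &a^\ast D_{\x}(U):D_{\x}(U')+b^\ast\nabla_{\x}^2\zeta:D_{\x}(U')\\
&+b^\ast\nabla_{\x}^2\zeta':D_{\x}(U)+c^\ast\nabla_{\x}^2\zeta:\nabla_{\x}^2\zeta'\,d\x .
\end{align*}
A weak solution of \eqref{Macro} consists of functions
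\begin{align*}
v_0&\in L^2((0,T),\spaceH)\cap H^1((0,T),L^2(\Omega))^3,& p_0&\in L^2((0,T)\times\Omega),\\
u_0^3&\in H^1((0,T),H_0^2(\Sigma))\cap H^2((0,T),L^2(\Sigma)),&\tilde u_1&\in H^1((0,T),H_0^1(\Sigma))^2,
\end{align*}
which satisfy $\nabla\cdot v_0=0$, $v_0|_\Sigma=\partial_tu_0^3\,e_3$, \eqref{Initial}, and almost everywhere in $(0,T)$
\begin{equation}\label{VarMacro}
\mathcal L(V)+\mathcal A(\tilde u_1,u_0^3;U,V^3|_\Sigma)=0\qquad\mbox{for all }V\in\spaceH,\ U\in H_0^1(\Sigma)^2,
\end{equation}
where
\[
\mathcal L(V):=\int_\Omega(\partial_tv_0-f)\cdot V+(D(v_0)-p_0I):D(V)\,dx+\int_\Sigma(2\partial_{tt}u_0^3-\bar f)V^3\,d\x .
\]

\subsection{Main theorem}

The symbol $\rats$ stands for two-scale convergence in the layer, see Appendix \ref{AppTS}.

\begin{theorem}\label{Main}
Assume \ref{A1}--\ref{A4}, and let $(\veps,\peps,\ueps)$ be the weak solution of \eqref{Micro}. Problem \eqref{Macro} has exactly one weak solution $(v_0^\pm,p_0^\pm,\tilde u_1,u_0^3)$. For the whole sequence $\eps\to0$ we have in the bulk domains
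\begin{align*}
\veps^\pm(\cdot_t,\cdot_x\pm\eps e_3)&\weak v_0^\pm&&\mbox{weakly in }L^2((0,T),H^1(\Omega^\pm))^3,\\
\partial_t\veps^\pm(\cdot_t,\cdot_x\pm\eps e_3)&\weak\partial_tv_0^\pm&&\mbox{weakly in }L^2((0,T)\times\Omega^\pm)^3,\\
\peps^\pm(\cdot_t,\cdot_x\pm\eps e_3)&\weak p_0^\pm&&\mbox{weakly in }L^2((0,T)\times\Omega^\pm),
\end{align*}
and in the layer
\begin{align*}
\eps^{-1}\chi_{\oems}\ueps^\alpha&\rats\chi_{Z^s}(\tilde u_1^\alpha-y_3\partial_\alpha u_0^3),\\
\chi_{\oems}\ueps^3&\rats\chi_{Z^s}u_0^3,\\
\chi_{\oems}\partial_{tt}\ueps^3&\rats\chi_{Z^s}\partial_{tt}u_0^3,\\
\eps^{-1}\chi_{\oems}D(\ueps)&\rats\chi_{Z^s}\big(D_{\x}(\tilde u_1)-y_3\nabla_{\x}^2u_0^3+D_y(u_2)\big),\\
\chi_{\oemf}\veps^M&\rats\chi_{Z^f}\partial_tu_0^3\,e_3,\\
\chi_{\oemf}\partial_t\veps^M&\rats\chi_{Z^f}\partial_{tt}u_0^3\,e_3 .
\end{align*}
Here $u_2=\chi[D_{\x}(\tilde u_1),\nabla_{\x}^2u_0^3]$ is given by the cell problem \eqref{Cell}.
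\end{theorem}

\begin{remark}
This is \cite[Theorem 2]{GJN}, up to three slips in the coefficients printed there. The inertia term of the plate carries the factor $|Z|=2$, the tensors \eqref{Tensors} carry no factor $|Z^s|^{-1}$, and $b^\ast$ is transposed in the bending equation. Our coefficients agree with the limit identity which is obtained in \cite[Section 6]{GJN} just before the tensors are introduced.
\end{remark}

\section{Existence of the microscopic solution and \textit{a priori} estimates}\label{SecApriori}

We only estimate the quantities which occur in \eqref{VarMicro}. In particular, no bound for the full gradient in the layer is needed at this stage.

\begin{lemma}\label{Apriori}
Every weak solution of \eqref{Micro} satisfies, for almost every $t\in(0,T)$,
\begin{align}
\|\weps\|_\eps+\|\partial_t\weps\|_\eps+\|D(\weps)\|_\eps+\eps^{-3/2}\|D(\weps)\|_{L^2(\oems)}&\le C,\label{EstW}\\
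\|\peps^\pm\|_{L^2(\oepm)}+\sqrt\eps\,\|\peps^M\|_{L^2(\oemf)}&\le C.\label{EstP}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1:} \textit{(Initial velocity)} Testing \eqref{Compat} with $\veps^0$ gives $\|D(\veps^0)\|_\eps^2\le C\|\veps^0\|_\eps$. We apply Lemma \ref{Korn}(ii) on $Z$ to the fields vanishing in $Z^s$. After scaling and summing over the cells we get $\|\veps^0\|_{L^2(\oem)}\le C\eps\|D(\veps^0)\|_{L^2(\oem)}$. The bulk parts of $\veps^0$ are bounded by \ref{A4}, so $\|\veps^0\|_\eps\le C+C\eps\|D(\veps^0)\|_\eps$. Hence
\begin{equation}\label{EstInitial}
\|\veps^0\|_\eps+\|D(\veps^0)\|_\eps\le C .
\end{equation}

\noindent\textbf{Step 2:} \textit{(Energy inequality)} For $t<0$ put $\weps(t):=\veps^0$, $\ueps(t):=0$ and $\feps(t):=F_\eps^0$. Then $\weps$ and $\ueps$ do not jump at $t=0$, and still $\partial_t\ueps=\weps$ in the solid. By \eqref{Compat}, the equation
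\begin{equation}\label{VarDiv}
(\partial_t\weps,\phi)_\eps+a_\eps^f(\weps,\phi)+a_\eps^s(\ueps,\phi)=(\feps,\phi)_\eps\qquad\mbox{for all }\phi\in\Hdiv
\end{equation}
holds for almost every $t<T$. For $h>0$ write $g^h(t):=h^{-1}(g(t)-g(t-h))$. The pair $(\weps^h,\ueps^h)$ solves \eqref{VarDiv} with force $\feps^h$ and vanishes for $t\le0$. Testing with $\weps^h$ yields
\[
\|\weps^h(t)\|_\eps^2+a_\eps^s(\ueps^h(t),\ueps^h(t))+2\int_0^ta_\eps^f(\weps^h,\weps^h)\,ds\le2\sup_{[0,T]}\|\weps^h\|_\eps\int_0^T\|\feps^h\|_\eps\,ds .
\]
The last integral is at most the total variation of the continued force. By \ref{A2}--\ref{A4},
\[
\int_0^T\|\feps^h\|_\eps\,ds\le\|\feps(0)-F_\eps^0\|_\eps+\int_0^T\|\partial_t\feps\|_\eps\,ds\le C .
\]
Thus $\sup\|\weps^h\|_\eps$, and then the whole left-hand side of the energy inequality, is bounded independently of $h$, $t$ and $\eps$. For $h\to0$ we obtain
\[
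\|\partial_t\weps(t)\|_\eps^2+\eps^{-3}\|D(\weps(t))\|^2_{L^2(\oems)}+\int_{-1}^T\int_{\oef}\rho_\eps|\partial_tD(\weps)|^2\,dx\,ds\le C .
\]
Since $\weps=\veps^0$ for negative times, integration in time and \eqref{EstInitial} give \eqref{EstW}. In the same way we get $\|D(\ueps(t))\|_{L^2(\oems)}\le C\eps^{3/2}$.

\medskip
\noindent\textbf{Step 3:} \textit{(Pressure)} Extend $\peps^+(t)$ by a constant to a function with mean value zero on $\Sigma\times(\eps,2H+\eps)$, which is a translate of a fixed box. We restrict the field given by Lemma \ref{Bog} to $\Oe^+$ and extend it by zero downwards. This gives $\phi\in\He$ with $\nabla\cdot\phi=\peps^+$ in $\Oe^+$ and $\|\phi\|_{H^1(\Oe)}\le C\|\peps^+\|_{L^2(\Oe^+)}$. By \eqref{VarMicro} and \eqref{EstW} we have $\|\peps^+\|^2_{L^2(\Oe^+)}\le C\|\phi\|_{H^1(\Oe)}$. This bounds $\peps^+$, and $\peps^-$ is treated alike.

Next, extend $\rho_\eps\peps(t)$ from $\Oe$ by a constant to a function with mean value zero on the fixed box $\Sigma\times(-H-2,H+2)$. Lemma \ref{Bog} gives $\phi\in\He$ with $\nabla\cdot\phi=\rho_\eps\peps$ in $\Oe$ and $\|\phi\|_{H^1(\Oe)}\le C\|\rho_\eps\peps\|_{L^2(\Oe)}$. Now \eqref{VarMicro} yields
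\[
\|\rho_\eps\peps\|_{L^2(\Oe)}^2=(\partial_t\weps-\feps,\phi)_\eps+a_\eps^f(\weps,\phi)+a_\eps^s(\ueps,\phi)\le C\big(\eps^{-1/2}+\eps^{-3/2}\big)\|\phi\|_{H^1(\Oe)} .
\]
Hence $\eps^{-1}\|\peps^M\|_{L^2(\oemf)}\le C\eps^{-3/2}$, which completes \eqref{EstP}.
\end{proof}

\begin{proposition}
Problem \eqref{Micro} has exactly one weak solution.
\end{proposition}

\begin{proof}
Choose increasing finite-dimensional subspaces of $\Hdiv$ which contain $\veps^0$ and have dense union. On each of them \eqref{VarDiv} is a linear second order system of ordinary differential equations for $\int_0^t\weps\,ds$. Step 2 above applies to its solution, since the only test function used there is $\weps^h$. By Lemma \ref{Korn}(i) in $\Oe$, these Galerkin approximations are bounded in $L^2((0,T),\Hdiv)\cap H^1((0,T),L^2(\Oe))^3$. A weak limit solves \eqref{VarDiv} and has the initial value $\veps^0$.

The map $\nabla\cdot\,:\He\to L^2(\oef)$ has kernel $\Hdiv$, and it is onto by the construction in Step 3. The closed range theorem therefore provides a unique pressure $\peps\in L^2((0,T)\times\oef)$ such that \eqref{VarMicro} holds. For zero data, the test function $\phi=\weps$ shows $\weps=0$, which proves uniqueness.
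\end{proof}

\section{Compactness results for the microscopic solution}\label{SecCompact}

We extend functions on the layer by zero for $\x\notin\Sigma$ and use the unfolding operator
\[
\Te g(t,\x,y):=g\big(t,\eps[\x/\eps]+\eps y\big),\qquad\x\in\R^2,\ y\in\R^2\times(-1,1),
\]
where $[\,\cdot\,]$ is the componentwise integer part. Note that $y$ is not restricted to one cell. The operator $\Te$ is multiplicative, and for $\ast\in\{s,f\}$ a change of variables gives
\begin{equation}\label{Unfold}
\int_\Sigma\int_{Z^\ast}\Te g\,dy\,d\x=\frac1\eps\int_{\Omega_\eps^{M,\ast}}g\,dx,\qquad D_y(\Te g)=\eps\,\Te D(g).
\end{equation}
The definition immediately implies the shift relation
\begin{equation}\label{Shift}
\Te g(t,\x+\eps e_\alpha,y)=\Te g(t,\x,y+e_\alpha).
\end{equation}
By Lemma \ref{TS}, weak convergence of $\Te g_\eps$ to $g_0$ in $L^2(\Sigma_T\times Z^\ast)$ implies $\chi_{\Omega_\eps^{M,\ast}}g_\eps\rats\chi_{Z^\ast}g_0$. It is therefore enough to identify weak limits of unfolded functions.

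\subsubsection*{Convergence for the displacement}

The following lemma is the core of the proof. It takes the place of \cite[Theorems 1--3]{Tools}, and its only quantitative hypothesis is a bound for the symmetric gradient.

\begin{lemma}\label{KL}
Let $\weps\in L^2((0,T),H^1(\oems))^3$ be any sequence which vanishes on the lateral boundary and satisfies $\|D(\weps)\|_{L^2((0,T)\times\oems)}\le C\eps^{3/2}$. Then there are
\[
w_0^3\in L^2((0,T),H_0^2(\Sigma)),\quad\tilde w_1\in L^2((0,T),H_0^1(\Sigma))^2,\quad w_2\in L^2(\Sigma_T,H^1_\#(Z^s))^3,
\]
such that along a subsequence, weakly in $L^2(\Sigma_T\times Z^s)$,
\begin{gather}
\Te\weps^3\weak w_0^3,\qquad\eps^{-1}\Te\weps^\alpha\weak\tilde w_1^\alpha-y_3\partial_\alpha w_0^3,\label{KL1}\\
\eps^{-1}\Te D(\weps)\weak D_{\x}(\tilde w_1)-y_3\nabla_{\x}^2w_0^3+D_y(w_2).\label{KL2}
\end{gather}
\end{lemma}

\begin{proof}
We suppress the variable $t$. For functions of $(t,\x)$, norms, bounds and weak limits refer to $L^2((0,T)\times\R^2)$. We write $\delta_\alpha h(\x):=\eps^{-1}(h(\x+\eps e_\alpha)-h(\x))$.

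\medskip
\noindent\textbf{Step 1:} \textit{(The basic identity)} By the boundary condition, the zero extension of $\weps$ belongs to $H^1(\eps Z^s_\infty)^3$. The block $G$ consists of $N_1N_2$ cells, so \eqref{Unfold} and \eqref{Shift} give
\[
\|D_y(\Te\weps)\|_{L^2((0,T)\times\R^2\times G)}\le C\eps^2 .
\]
Let $m_\eps(\x)+\eps R_\eps(\x)y$, with $R_\eps$ skew-symmetric, be the $L^2(G)$-orthogonal projection of $\Te\weps(\x,\cdot)$ onto the rigid displacements, and define $z_\eps$ by
\begin{equation}\label{Split}
\Te\weps(\x,y)=m_\eps(\x)+\eps R_\eps(\x)y+\eps^2z_\eps(\x,y),\qquad y\in G .
\end{equation}
Lemma \ref{Korn}(ii), applied to the orthogonal complement of the rigid displacements, shows that $z_\eps$ is bounded in $L^2((0,T)\times\R^2,H^1(G))^3$. The functions $m_\eps,R_\eps,z_\eps$ vanish for $\mathrm{dist}(\x,\Sigma)>C\eps$. We insert \eqref{Split} into \eqref{Shift} and divide by $\eps^2$. For $y\in G_\alpha$ this gives
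\begin{equation}\label{Key}
g_{\eps,\alpha}(\x)+\delta_\alpha R_\eps(\x)\,y=z_\eps(\x,y+e_\alpha)-z_\eps(\x+\eps e_\alpha,y),\qquad g_{\eps,\alpha}:=\frac{\delta_\alpha m_\eps-R_\eps e_\alpha}{\eps}.
\end{equation}

\noindent\textbf{Step 2:} \textit{(Bounds)} The right-hand side of \eqref{Key} is bounded in $L^2((0,T)\times\R^2\times G_\alpha)$, and the left-hand side is affine in $y$. All norms on the space of affine functions are equivalent, so $g_{\eps,\alpha}$ and $\delta_\alpha R_\eps$ are bounded.

Suppose that $h$ vanishes outside a fixed square. In this square we have $h(\x)=-\eps\sum_{j=0}^{n-1}\delta_\alpha h(\x+j\eps e_\alpha)$ for some $n\le C/\eps$, and therefore $\|h\|\le C\|\delta_\alpha h\|$ for each $\alpha$. We apply this inequality three times. First, it shows that $R_\eps$ is bounded. Then $\delta_\alpha m_\eps=R_\eps e_\alpha+\eps g_{\eps,\alpha}$ shows that $m_\eps$ is bounded. Finally, the skew-symmetry of $R_\eps$ gives
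\begin{equation}\label{Sym}
\delta_\alpha(\eps^{-1}m_\eps^\beta)+\delta_\beta(\eps^{-1}m_\eps^\alpha)=g_{\eps,\alpha}^\beta+g_{\eps,\beta}^\alpha,
\end{equation}
and the case $\beta=\alpha$ shows that $\eps^{-1}m_\eps^\alpha$ is bounded.

\medskip
\noindent\textbf{Step 3:} \textit{(Kirchhoff-Love form and boundary conditions)} Along a subsequence,
\[
m_\eps^3\weak w_0^3,\qquad\eps^{-1}m_\eps^\alpha\weak\tilde w_1^\alpha,\qquad R_\eps\weak R,\qquad g_{\eps,\alpha}\weak g_\alpha,\qquad z_\eps\weak z,
\]
the last one in $L^2((0,T)\times\R^2,H^1(G))^3$. All limits vanish for $\x\notin\overline\Sigma$. If $h_\eps\weak h$, then $h_\eps(\cdot+\eps e_\alpha)\weak h$, and $\delta_\alpha h_\eps\to\partial_\alpha h$ in the sense of distributions; this is seen by moving the shift to the test function. In particular $\delta_\alpha R_\eps\weak\partial_\alpha R\in L^2$. Passing to the limit in $\delta_\alpha m_\eps=R_\eps e_\alpha+\eps g_{\eps,\alpha}$, in \eqref{Sym} and in \eqref{Key}, we obtain on $(0,T)\times\R^2$
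\begin{gather}
Re_\alpha=\partial_\alpha w_0^3\,e_3,\qquad2D_{\x}(\tilde w_1)_{\alpha\beta}=g_\alpha^\beta+g_\beta^\alpha,\label{Lim1}\\
z(\x,y+e_\alpha)-z(\x,y)=g_\alpha(\x)+\partial_\alpha R(\x)\,y\qquad(y\in G_\alpha).\label{Lim2}
\end{gather}
By \eqref{Lim1} and Lemma \ref{Korn}(iii), we have $w_0^3\in L^2((0,T),H^2(\R^2))$ and $\tilde w_1\in L^2((0,T),H^1(\R^2))^2$. Both vanish outside the rectangle $\Sigma$, so they take values in $H_0^2(\Sigma)$ and $H_0^1(\Sigma)^2$, respectively. Since $R$ is skew-symmetric, \eqref{Lim1} also gives
\begin{equation}\label{Rot}
Ry=(\nabla_{\x}w_0^3\cdot y)\,e_3-y_3\nabla_{\x}w_0^3 .
\end{equation}
Now \eqref{KL1} follows from \eqref{Split}.

\medskip
\noindent\textbf{Step 4:} \textit{(The corrector)} By \eqref{Unfold} and \eqref{Split} we have $\eps^{-1}\Te D(\weps)=D_y(z_\eps)\weak D_y(z)$. With $M:=D_{\x}(\tilde w_1)$ and $K:=\nabla_{\x}^2w_0^3$, consider the displacement of uniform stretching and bending
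\[
q(y):=(M-y_3K)y+\tfrac12(Ky\cdot y)\,e_3 .
\]
It satisfies $D_y(q)=M-y_3K$. By \eqref{Rot} we have $\partial_\alpha R\,y=(Ke_\alpha\cdot y)e_3-y_3Ke_\alpha$, and hence
\[
q(y+e_\alpha)-q(y)=Me_\alpha+\tfrac12K_{\alpha\alpha}e_3+\partial_\alpha R\,y .
\]
Comparing with \eqref{Lim2}, we see that the increment of $z-q$ under the shift by $e_\alpha$ is the vector $c_\alpha:=g_\alpha-Me_\alpha-\frac12K_{\alpha\alpha}e_3$, which does not depend on $y$. By \eqref{Lim1} we have $c_\alpha^\beta+c_\beta^\alpha=0$. Thus $c_1,c_2$ are the first two columns of a skew-symmetric matrix $W\in L^2(\Sigma_T)^{3\times3}$. The function $w_2:=z-q-Wy$ is then periodic, and $D_y(z)=M-y_3K+D_y(w_2)$. This proves \eqref{KL2}.
\end{proof}

We return to the microscopic solution.

\begin{proposition}\label{PropSolid}
There are $u_0^3\in H^1((0,T),H_0^2(\Sigma))$ with $u_0^3(0)=0$, $\tilde u_1\in H^1((0,T),H_0^1(\Sigma))^2$, and $u_2\in L^2(\Sigma_T,H^1_\#(Z^s))^3$ with $\int_{Z^s}u_2\,dy=0$, such that along a subsequence, weakly in $L^2(\Sigma_T\times Z^s)$,
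\begin{gather*}
\Te\weps\weak\partial_tu_0^3\,e_3,\qquad\Te\ueps^3\weak u_0^3,\qquad\eps^{-1}\Te\ueps^\alpha\weak\tilde u_1^\alpha-y_3\partial_\alpha u_0^3,\\
\eps^{-1}\Te D(\ueps)\weak\E_0:=D_{\x}(\tilde u_1)-y_3\nabla_{\x}^2u_0^3+D_y(u_2).
\end{gather*}
\end{proposition}

\begin{proof}
By \eqref{EstW}, Lemma \ref{KL} applies to $\weps=\partial_t\ueps$. We subtract from $w_2$ its mean value over $Z^s$ and put $(u_0^3,\tilde u_1,u_2)(t):=\int_0^t(w_0^3,\tilde w_1,w_2)\,ds$. Integration in time is a bounded linear operator which commutes with $\Te$, so it preserves the weak convergences \eqref{KL1} and \eqref{KL2}.
\end{proof}

\subsubsection*{Convergence for the fluid}

\begin{proposition}\label{PropFluid}
Along a further subsequence, the three bulk convergences of Theorem \ref{Main} hold for some $v_0^\pm,p_0^\pm$, and
\[
\Te\weps\weak\partial_tu_0^3\,e_3\qquad\mbox{weakly in }L^2(\Sigma_T,H^1(Z))^3\mbox{ and in }H^1((0,T),L^2(\Sigma\times Z))^3 .
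\]
The functions $(v_0,p_0,\tilde u_1,u_0^3)$ have the regularity required of a weak solution of \eqref{Macro}, and they satisfy $\nabla\cdot v_0=0$, $v_0|_\Sigma=\partial_tu_0^3\,e_3$ and \eqref{Initial}.
\end{proposition}

\begin{proof}
The bulk convergences follow from Lemma \ref{Apriori} and Lemma \ref{Korn}(i) in $\Omega^\pm$. They preserve the divergence constraint, the lateral boundary condition and the values at $t=0$, so $v_0^\pm(0)=v^{0,\pm}$.

By \eqref{EstW} and \eqref{Unfold}, $\Te\weps$ is bounded in $H^1((0,T),L^2(\Sigma\times Z))^3$, and $\|D_y(\Te\weps)\|_{L^2(\Sigma_T\times Z)}\le C\eps$. Lemma \ref{Korn}(i) in the box $Z$ gives a bound in $L^2(\Sigma_T,H^1(Z))^3$. For almost every $(t,\x)$, a weak limit is therefore a rigid displacement on all of $Z$. It equals $\partial_tu_0^3\,e_3$ on the open set $Z^s$, hence everywhere in $Z$. In particular $u_0^3\in H^2((0,T),L^2(\Sigma))$. Moreover $\partial_tu_0^3(0)=0$, because $\Te\weps(0)=0$ in $\Sigma\times Z^s$.

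It remains to identify the traces on $\Sigma$. For $\varphi\in C_0^\infty(\Sigma_T)$, a change of variables in each cell gives
\[
\int_{\Sigma_T}\weps(t,\x,\pm\eps)\,\varphi\,d\x\,dt=\int_{\Sigma_T}\int_{S^\pm}\Te\weps\,\Te\varphi\,d\sigma_y\,d\x\,dt .
\]
Trace operators are weakly continuous, and $\Te\varphi\to\varphi$ uniformly. In the limit we find $v_0^\pm|_\Sigma=\partial_tu_0^3\,e_3$. This also shows $v_0\in L^2((0,T),\spaceH)$.
\end{proof}

\section{Derivation of the macroscopic model}\label{SecLimit}

We begin with the cell problem. In this section $M,K,M',K'$ are symmetric $2\times2$ matrices. For $\chi\in H^1_\#(Z^s)^3$ we have
\begin{equation}\label{Rigid}
M+D_y(\chi)=0\mbox{ in }Z^s\quad\Longrightarrow\quad M=0\mbox{ and $\chi$ is constant}.
\end{equation}
Indeed, $My+\chi(y)$ is then a rigid displacement $m+Ry$ on $G$, and periodicity gives $Re_\alpha=Me_\alpha$. So $M$ is both symmetric and skew-symmetric. Hence $M=0$, and then $R=0$.

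By \eqref{Rigid}, Lemma \ref{Korn}(ii) applies to the periodic fields with mean value zero. The Lax-Milgram lemma gives a unique $\chi[M,K]\in H^1_\#(Z^s)^3$ with mean value zero such that the strain $\E[M,K]:=M-y_3K+D_y(\chi[M,K])$ satisfies
\begin{equation}\label{Cell}
\int_{Z^s}A\,\E[M,K]:D_y(\psi)\,dy=0\qquad\mbox{for all }\psi\in H^1_\#(Z^s)^3 .
\end{equation}
It depends linearly on $(M,K)$. The cell solutions $\chi_{\alpha\beta}$ and $\chi^B_{\alpha\beta}$ of \cite{GJN} are $\chi[M_{\alpha\beta},0]$ and $\chi[0,M_{\alpha\beta}]$, where $M_{\alpha\beta}$ is the symmetric part of $e_\alpha\otimes e_\beta$. The effective tensors are defined by
\begin{equation}\label{Tensors}
\begin{aligned}
a^\ast M:M'&:=\int_{Z^s}A\,\E[M,0]:\E[M',0]\,dy,\\
b^\ast K:M'&:=\int_{Z^s}A\,\E[0,K]:\E[M',0]\,dy,\\
c^\ast K:K'&:=\int_{Z^s}A\,\E[0,K]:\E[0,K']\,dy .
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{Form}
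\mathcal A(U,\zeta;U',\zeta')=\int_\Sigma\int_{Z^s}A\,\E[D_{\x}(U),\nabla_{\x}^2\zeta]:\E[D_{\x}(U'),\nabla_{\x}^2\zeta']\,dy\,d\x ,
\end{equation}
so the form $\mathcal A$ is symmetric and nonnegative.

\begin{proof}[Proof of Theorem \ref{Main}]
Starting from an arbitrary subsequence, we extract a further one as in Propositions \ref{PropSolid} and \ref{PropFluid}. By \eqref{EstP} and \eqref{Unfold} we may also assume that $\Te(\eps\peps^M)\weak P$ weakly in $L^2(\Sigma_T\times Z^f)$.

\medskip
\noindent\textbf{Step 1:} \textit{(Passage to the limit)} Let $V\in\spaceH$ with $V|_\Sigma=\zeta e_3$, let $U\in H_0^1(\Sigma)^2$ and $\eta\in C_0^\infty(\Sigma)$, and let $\psi\in C^\infty(\R^3)^3$ be $Y$-periodic. Define $V_\eps\in\He$ by $V_\eps:=V(\cdot\mp\eps e_3)$ in $\oepm$ and $V_\eps:=\zeta(\x)e_3$ in $\oem$. With a cut-off function $\theta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, we put
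\[
\phi_\eps(x):=V_\eps(x)+\theta\Big(\frac{x_3}\eps\Big)\Big[\eps U(\x)-x_3\nabla_{\x}\zeta(\x)+\eps^2\eta(\x)\psi\Big(\frac x\eps\Big)\Big]\in\He .
\]
The second summand is supported in $|x_3|<2\eps$. It is bounded pointwise, together with its gradient, by a fixed function in $L^2(\Sigma)$. Hence $\|\phi_\eps-V_\eps\|_{H^1(\oepm)}\le C\sqrt\eps$. In the layer we use $D(\zeta e_3-x_3\nabla_{\x}\zeta)=-x_3\nabla_{\x}^2\zeta$ and Lemma \ref{TS} to obtain, strongly in $L^2(\Sigma\times Z)$,
\[
\Te\phi_\eps\to\zeta e_3,\qquad\Phi_\eps:=\eps^{-1}\Te D(\phi_\eps)\to\Phi:=D_{\x}(U)-y_3\nabla_{\x}^2\zeta+\eta D_y(\psi).
\]
By \eqref{Unfold}, the contribution of the layer to the left-hand side of \eqref{VarMicro} is the integral over $\Sigma$ of
\[
\int_Z\partial_t\Te\weps\cdot\Te\phi_\eps\,dy+\int_{Z^s}A\,\eps^{-1}\Te D(\ueps):\Phi_\eps\,dy+\int_{Z^f}\big(\eps\,\Te D(\weps)-\Te(\eps\peps^M)I\big):\Phi_\eps\,dy .
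\]
Each term is a product of a weakly and a strongly convergent sequence, and $\eps\,\Te D(\weps)\to0$ by \eqref{EstW}. By \ref{A3}, the force term in the layer is $\eps^{-1}\int_{\oemf}\feps^M\cdot\zeta e_3\,dx+O(\eps)$. We multiply \eqref{VarMicro} by a function in $C_0^\infty(0,T)$, integrate in time, and let $\eps\to0$. Since $|Z|=2$, we obtain for almost every $t$
\begin{equation}\label{TwoScale}
\mathcal L(V)+\int_\Sigma\int_{Z^s}A\,\E_0:\Phi\,dy\,d\x=\int_\Sigma\int_{Z^f}P\,\mathrm{tr}\,\Phi\,dy\,d\x .
\end{equation}
Here and in the next step, separability allows us to choose the exceptional null set independently of the test functions.

\medskip
\noindent\textbf{Step 2:} \textit{(Identification of $P$ and $u_2$)} For $V=0$ and $U=0$, equation \eqref{TwoScale} gives almost everywhere in $\Sigma_T$
\begin{equation}\label{Local}
\int_{Z^s}A\,\E_0:D_y(\psi)\,dy=\int_{Z^f}P\,\nabla_y\cdot\psi\,dy .
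\end{equation}
Let $B\subset Y\times\R$ be a small open ball with center on $S^+$ which does not meet $\overline{Z^s}$. The set $Z^f\cup B$ is open and connected, and we extend $P$ by zero to the upper half of $B$. For $\psi\in C_0^\infty(Z^f\cup B)^3$, extended periodically, the left-hand side of \eqref{Local} vanishes. Thus $\nabla_yP=0$ in $Z^f\cup B$, and therefore $P=0$.

Now \eqref{Local} is the cell problem \eqref{Cell}, by density. We conclude that $u_2=\chi[D_{\x}(\tilde u_1),\nabla_{\x}^2u_0^3]$ and $\E_0=\E[D_{\x}(\tilde u_1),\nabla_{\x}^2u_0^3]$. By \eqref{Cell} we may replace $\Phi$ in the elastic term of \eqref{TwoScale} by $\E[D_{\x}(U),\nabla_{\x}^2\zeta]$. In view of \eqref{Form}, the result is \eqref{VarMacro}. Together with Proposition \ref{PropFluid}, this shows that the limit is a weak solution of \eqref{Macro}.

\medskip
\noindent\textbf{Step 3:} \textit{(Uniqueness)} Consider a weak solution of \eqref{Macro} with zero data. For $V=0$ we get $\mathcal A(\tilde u_1(t),u_0^3(t);U,0)=0$, and by continuity this holds for every $t\in[0,T]$. Suppose that $u_0^3(t)=0$. The choice $U=\tilde u_1(t)$ gives $\E[D_{\x}(\tilde u_1(t)),0]=0$. Then $D_{\x}(\tilde u_1(t))=0$ by \eqref{Rigid}, and so $\tilde u_1(t)=0$ by the boundary condition. In particular $\tilde u_1(0)=0$.

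Next we choose $V=v_0(t)$ and $U=\partial_t\tilde u_1(t)$ in \eqref{VarMacro} and obtain
\[
\frac d{dt}\Big(\|v_0\|_{L^2(\Omega)}^2+2\|\partial_tu_0^3\|_{L^2(\Sigma)}^2+\mathcal A(\tilde u_1,u_0^3;\tilde u_1,u_0^3)\Big)=-2\|D(v_0)\|_{L^2(\Omega)}^2\le0 .
\]
The three terms in the bracket are nonnegative and vanish at $t=0$. Hence $v_0=0$ and $u_0^3=0$, and then $\tilde u_1=0$ by the preceding paragraph. What remains of \eqref{VarMacro} is $\int_\Omega p_0\nabla\cdot V\,dx=0$ for all $V\in\spaceH$. As in Step 3 of Lemma \ref{Apriori}, there is $V\in\spaceH$ with $V|_\Sigma=0$ and $\nabla\cdot V=p_0$, so $p_0=0$.

\medskip
By Propositions \ref{PropSolid} and \ref{PropFluid} and Lemma \ref{TS}, all convergences of the theorem hold along the extracted subsequence. The limits do not depend on this subsequence, so they hold for the whole sequence.
\end{proof}

\section{Conclusion}\label{SecConclusion}

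We obtained the Stokes-plate limit from one energy inequality, the identity \eqref{Key}, and one family of test functions. The estimates use the geometry of the solid only through Korn's inequality on the block $G$ and on the cell $Z$. For the limit of the pressure in the pores it is enough that $Z^f$ is connected and open towards a bulk domain. Lemma \ref{KL} does not use the equations, so it also applies to other problems for clamped perforated plates in this geometry.

Our bound \eqref{EstP} for $\peps^M$ is weaker by a factor $\eps^{-1}$ than the one in \cite{GJN}. The sharper bound is used for the higher order fluid correctors in \cite[Section 7]{GJN}, which are not part of the main theorem and which we have not treated.

\appendix

\section{Auxiliary results}\label{AppAux}

We state the two classical results used above. Neither involves a small parameter.

\begin{lemma}[Korn]\label{Korn}
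Let $O\subset\R^3$ be a bounded connected Lipschitz domain.
\begin{enumerate}[label=(\roman*)]
\item For $u\in H^1(O)^3$ we have $\|u\|_{H^1(O)}\le C_O\big(\|u\|_{L^2(O)}+\|D(u)\|_{L^2(O)}\big)$. If $D(u)=0$, then $u$ is a rigid displacement.
\item If a closed subspace $X\subset H^1(O)^3$ contains no nonzero rigid displacement, then $\|u\|_{H^1(O)}\le C_X\|D(u)\|_{L^2(O)}$ for all $u\in X$.
\item If $u\in L^2(\R^2)^2$ and $D(u)\in L^2(\R^2)^{2\times2}$, then $u\in H^1(\R^2)^2$ and $\|\nabla u\|_{L^2}^2\le2\|D(u)\|_{L^2}^2$.
\end{enumerate}
\end{lemma}

For (i) and (ii) see \cite[Chapter I, \S2, Theorems 2.4 and 2.5]{OSY}. Part (iii) follows from Plancherel's theorem and $2|\widehat{D(u)}|^2=|\xi|^2|\hat u|^2+|\xi\cdot\hat u|^2$.

\begin{lemma}[Bogovskii]\label{Bog}
Let $O\subset\R^3$ be a box. For every $g\in L^2(O)$ with mean value zero there is $\phi\in H_0^1(O)^3$ with $\nabla\cdot\phi=g$ and $\|\phi\|_{H^1(O)}\le C_O\|g\|_{L^2(O)}$.
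\end{lemma}

See \cite[Theorem III.3.1]{Galdi}.

\section{Two-scale convergence}\label{AppTS}

We recall the notion of convergence from \cite{NJ} and its standard relation to unfolding. The space $C_\#^0(\overline Z)$ consists of the continuous $Y$-periodic functions on $\R^2\times[-1,1]$. For $\phi\in L^2(\Sigma_T,C^0_\#(\overline Z))$ we put $\phi^\eps(t,x):=\phi(t,\x,x/\eps)$.

\begin{definition}
For $g_\eps\in L^2((0,T)\times\oem)$ and $g_0\in L^2(\Sigma_T\times Z)$ we write $g_\eps\rats g_0$ if, for all $\phi\in L^2(\Sigma_T,C^0_\#(\overline Z))$,
\[
\frac1\eps\int_0^T\int_{\oem}g_\eps\,\phi^\eps\,dx\,dt\longrightarrow\int_{\Sigma_T}\int_Zg_0\,\phi\,dy\,d\x\,dt .
\]
\end{definition}

\begin{lemma}\label{TS}
For $\phi\in L^2(\Sigma_T,C^0_\#(\overline Z))$ we have $\Te\phi^\eps\to\phi$ strongly in $L^2(\Sigma_T\times Z)$. Consequently, if $\Te g_\eps\weak g_0$ weakly in $L^2(\Sigma_T\times Z)$, then $g_\eps\rats g_0$.
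\end{lemma}

\begin{proof}
We have $\Te\phi^\eps(t,\x,y)=\phi(t,\eps[\x/\eps]+\eps\bar y,y)$, so the convergence is uniform if $\phi$ is uniformly continuous. Such functions are dense, and \eqref{Unfold} gives
\[
\|\Te\phi^\eps\|_{L^2(\Sigma_T\times Z)}\le\sqrt2\,\|\phi\|_{L^2(\Sigma_T,C^0_\#(\overline Z))}.
\]
This proves the first claim. The second follows by applying \eqref{Unfold} to the product $g_\eps\phi^\eps$.
\end{proof}

\end{document}
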